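\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Oq}{\mathcal{O}(GL_q(2))}
\DeclareMathOperator{\Comod}{Comod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A short proof of the classification of quantum groups\\ of $GL(2)$ representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mrozinski's classification of the cosemisimple Hopf algebras with the fusion rules of $GL(2)$, and of the monoidal equivalence on which it rests. The equivalence is obtained in every characteristic and for every value of the parameter. The key fact, that a certain bi-Galois algebra is non-zero, is proved by constructing a module: one repeatedly takes the complement of a direct summand and computes a trace. Neither the diamond lemma nor the classification of simple comodules at roots of unity is needed.
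\end{abstract}

\section{Introduction and main results}

How much of a quantum group is determined by its fusion rules? For $SU(2)$ and $SL(2)$ this question was answered by Banica \cite{Ban} and Bichon \cite{Bi1}, and for $GL(2)$ by Mrozinski \cite{Mr}. This paper gives a simpler proof of the answer for $GL(2)$.

Fix an algebraically closed field $k$. To matrices $A,B\in GL_n(k)$, $n\geq 2$, Mrozinski attaches the Hopf algebra $\G(A,B)$ generated by the entries of an $n\times n$ matrix $x$ and an invertible element $d$, subject to
$$x^tAx=Ad,\qquad xBx^t=Bd.$$
The function algebra $\Oq$ belongs to this family. The first of the two main theorems of \cite{Mr} is the following; either square root of $\lambda$ may be used.

\begin{theo}\label{T1}
Suppose that $A,B\in GL_n(k)$, $n\geq 2$, and $\lambda\in k^*$ satisfy $B^tA^tBA=\lambda I_n$. If $q$ is a root of
\begin{equation}\label{eq:q}
X^2-\lambda^{-1/2}\tr(AB^t)\,X+1=0,
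\end{equation}
then $\Comod(\G(A,B))$ and $\Comod(\Oq)$ are equivalent as $k$-linear monoidal categories.
\end{theo}

By a general theorem of Schauenburg, this comes down to showing that one algebra, given by generators and relations, is non-zero. That is where the difficulty lies. In \cite{Mr} it is overcome with Bergman's diamond lemma \cite{Ber}: one resolves eight families of overlap ambiguities, shows that $d$ is regular, and localizes. The analogous results of Bichon for bilinear forms \cite{Bi1} and for universal cosovereign Hopf algebras \cite{Bi2} also use the diamond lemma.

We construct a non-zero module instead. It is a direct sum of vector spaces placed along an infinite path. Each space is defined as the complement of a direct summand built from the two previous ones, and the one identity to be checked at each step follows by taking a trace.

Call $q\in k^*$ \emph{generic} if it is $\pm1$ or is not a root of unity. A \emph{$GL(2)$-deformation} is a cosemisimple Hopf algebra whose corepresentation semi-ring is isomorphic to that of $\mathcal O(GL_2(k))$. The second main theorem of \cite{Mr} lists them.

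\begin{theo}\label{T2}
Let $k$ have characteristic zero. A Hopf algebra is a $GL(2)$-deformation if and only if it is isomorphic to some $\G(A,B)$, where $A,B\in GL_n(k)$, $n\geq2$, $B^tA^tBA=\lambda I_n$ with $\lambda\in k^*$, and the roots of \eqref{eq:q} are generic.
\end{theo}

The case of a two-dimensional fundamental comodule goes back to Ohn \cite{Ohn}. Another possible route, pointed out in \cite{Mr}, combines the work of Phung Ho Hai \cite{PHH} and Gurevich \cite{Gu} on Hecke symmetries. We follow the plan of \cite{Bi1,Mr}, with one further simplification. Non-generic $q$ are excluded in \cite{Mr} by means of the simple $\Oq$-comodules at a root of unity and a composition series of one of their tensor products. Here the $q$-binomial formula suffices.

The construction of the module has several precedents. Its inductive step is a form of Jones's basic construction \cite{Jo}, and is close to the reflection functors of \cite{CBH,KRS}. Graphs describe module categories over quantum $SL(2)$ in \cite{EO,DY}. In the unitary setting, Habbestad and Neshveyev \cite{HN} relate the same bi-Galois algebra to operators on a Fock space, taking the monoidal equivalence as known. Letting $d$ act as a shift is an instance of graded twisting (see \cite{BNY}, and \cite{HNUVVW} for a related cogroupoid). Finally, the statement of Proposition \ref{P:uv} is a case of Bichon's non-vanishing theorem in \cite{Bi2}. What is new, to our knowledge, is its proof, and the resulting route to the two theorems.

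Beyond elementary facts on comodules and the quantum plane, we quote two results, both also quoted in \cite{Mr}: Schauenburg's theorem (Theorem \ref{T:Sch}) and the representation theory of $GL_q(2)$ for generic $q$ (Theorem \ref{T:gen}). No result of \cite{Mr} is used. We do not revisit its further results on isomorphism classes, Galois objects and $*$-structures.

Section 2 introduces $\G(A,B)$ and its universal property. Section 3 sets up the cogroupoid and proves Theorem \ref{T1}, and Section 4 proves Theorem \ref{T2}. The module is constructed in the appendix, which uses only linear algebra.

\smallskip

Comodules are right comodules. Transposing a matrix only moves its entries, so the rule $(xy)^t=y^tx^t$ is available when the entries of $x$ commute with those of $y$. For a scalar matrix $P$ we write $P^{-t}=(P^{-1})^t$.

\section{The Hopf algebra $\G(A,B)$}

The Hopf structure of $\G(A,B)$, a special case of Lemma \ref{L:cog} below, is given by
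$$\Delta(x_{ij})=\sum_l x_{il}\otimes x_{lj},\quad \varepsilon(x)=I_n,\quad S(x)=x^{-1},\quad d \text{ group-like}.$$
We write $V_{AB}$ for the comodule with basis $v_1,\dots,v_n$ and coaction $v_j\mapsto\sum_i v_i\otimes x_{ij}$, and $L_{AB}$ for the one-dimensional comodule defined by $d$. Multiplying $A$ or $B$ by a non-zero scalar changes none of these objects.

For $A=B=A_q:=\left(\begin{smallmatrix}0&1\\-q&0\end{smallmatrix}\right)$, the defining relations are the usual ones of $\Oq$, with $d$ the quantum determinant. In this case we simply write $V$ and $L$. Both are simple, since the four $x_{ij}$ are linearly independent in $\Oq$.

A Hopf algebra morphism $f$ induces an exact monoidal functor $f_*$ on comodules, which leaves the underlying vector spaces unchanged.

\begin{prop}\label{P:univ}
Let $H$ be a Hopf algebra, $U$ a simple $H$-comodule of dimension $n\geq2$, and $K$ a one-dimensional direct summand of $U\otimes U$. Then there are $A,B\in GL_n(k)$, with $B^tA^tBA=\lambda I_n$ for some $\lambda\in k^*$, and a Hopf algebra morphism $f:\G(A,B)\to H$ such that $f_*V_{AB}\simeq U$ and $f_*L_{AB}\simeq K$.
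\end{prop}

\begin{proof}
Choose bases $(u_i)$ of $U$ and $\kappa$ of $K$. Let $w$ be the coefficient matrix of $U$ and $g$ the group-like element of $K$. Take non-zero colinear maps $\alpha:U\otimes U\to K$ and $\beta:K\to U\otimes U$, and write
$$\alpha(u_i\otimes u_j)=A_{ij}\kappa,\qquad \beta(\kappa)=\sum_{i,j}B_{ij}u_i\otimes u_j.$$
Colinearity means that $w^tAw=Ag$ and $wBw^t=Bg$.

By duality, $\alpha$ and $\beta$ give non-zero colinear maps $U\to K\otimes U^*$ and $U^*\otimes K\to U$, with matrices $A$ and $B$ up to transposition. As $U$ is simple, the first is injective and the second surjective. Thus $A$ and $B$ are invertible, and $x\mapsto w$, $d\mapsto g$ defines $f$. Finally, the endomorphism $(\alpha\otimes\id)(\id\otimes\beta)(\id\otimes\alpha)(\beta\otimes\id)$ of the simple comodule $K\otimes U$ has matrix $(AB)^tBA$, which is therefore scalar.
\end{proof}

\section{The cogroupoid $\G$}

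A \emph{cogroupoid} \cite{Bi3} consists of a set of objects, algebras $\mathcal C(X,Y)$, algebra maps
$$\Delta^Z_{X,Y}:\mathcal C(X,Y)\to\mathcal C(X,Z)\otimes\mathcal C(Z,Y),\qquad \varepsilon_X:\mathcal C(X,X)\to k$$
which are coassociative and counital, and linear maps $S_{X,Y}:\mathcal C(X,Y)\to\mathcal C(Y,X)$ such that
$$\sum S_{X,Y}(a')a''=\varepsilon_X(a)1,\qquad \sum a'S_{Y,X}(a'')=\varepsilon_X(a)1
\qquad\text{whenever } \Delta^Y_{X,X}(a)=\sum a'\otimes a''.$$
Each $\mathcal C(X,X)$ is then a Hopf algebra, and $\mathcal C(X,Y)$ is a $\mathcal C(X,X)$-$\mathcal C(Y,Y)$-bicomodule algebra. We use Schauenburg's theorem \cite{Sch} in the following form \cite[Theorem 2.12]{Bi3}.

\begin{theo}\label{T:Sch}
If all the algebras $\mathcal C(X,Y)$ of a cogroupoid are non-zero, then the cotensor product $W\mapsto W\,\square_{\mathcal C(X,X)}\,\mathcal C(X,Y)$ is a $k$-linear monoidal equivalence from $\Comod(\mathcal C(X,X))$ to $\Comod(\mathcal C(Y,Y))$.
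\end{theo}

Let $X=(A,B)$ and $Y=(C,D)$ be pairs of invertible matrices, of sizes $n$ and $m$. As in \cite{Mr}, let $\G(X|Y)=\G(A,B|C,D)$ be generated by the entries of an $n\times m$ matrix $x$ and an invertible element $d$, subject to
\begin{equation}\label{eq:rel}
x^tAx=Cd,\qquad xDx^t=Bd.
\end{equation}
Thus $\G(X|X)=\G(A,B)$. The two relations provide a left and a right inverse of $x$, so $x$ is invertible, with
\begin{equation}\label{eq:inv}
x^{-1}=d^{-1}C^{-1}x^tA=Dx^tB^{-1}d^{-1}.
\end{equation}

\begin{lemma}\label{L:cog}
The algebras $\G(X|Y)$ form a cogroupoid. The maps $\Delta$ and $\varepsilon$ are given by $x_{ij}\mapsto\sum_l x_{il}\otimes x_{lj}$, $d\mapsto d\otimes d$ and by $x\mapsto I$, $d\mapsto1$. The map $S_{Y,X}$ is the algebra map $\G(Y|X)\to\G(X|Y)^{op}$ given by $x\mapsto x^{-1}$, $d\mapsto d^{-1}$.
\end{lemma}

\begin{proof}
Let $Z=(A',B')$. Denote by $x',d'$ and $x'',d''$ the generators of the two factors of $\G(X|Z)\otimes\G(Z|Y)$. The factors commute, so
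$$(x'x'')^tA(x'x'')=x''^tA'x''d'=Cd'd'',\qquad (x'x'')D(x'x'')^t=x'B'x'^td''=Bd'd''.$$
Hence $\Delta$ is well defined, and clearly so is $\varepsilon$. Next put $y=x^{-1}$. From \eqref{eq:inv} we get $y^tC^t=d^{-1}A^tx$ and $B^ty^t=xD^td^{-1}$, whence
$$y^tC^ty=A^td^{-1},\qquad yB^ty^t=D^td^{-1}.$$
These are the relations of $\G(Y|X)$ for $(y,d^{-1})$ with the order of multiplication reversed, so $S_{Y,X}$ is well defined. The elements satisfying any one of the axioms form a subalgebra, and the axioms are immediate on the generators.
\end{proof}

Here is the key point. It is proved in the appendix.

\begin{lemma}\label{L:key}
Let $q\in k^*$ and $C,D\in GL_m(k)$, $m\geq2$. If $D^tC^tDC=q^2I_m$ and $\tr(CD^t)=1+q^2$, then $\G(A_q,A_q|C,D)$ has a non-zero module.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $X=(A_q,A_q)$ and $Y=(C,D)=(\lambda^{-1/2}A,\,qB)$, so that $\G(Y|Y)=\G(A,B)$. The hypotheses on $A$, $B$ and $q$ say exactly that $Y$ satisfies those of Lemma \ref{L:key}. Hence $\G(X|Y)\neq0$. Also $\G(Y|X)\neq0$, since it admits an algebra map to $\G(X|Y)^{op}$, and $\G(X|X)$ and $\G(Y|Y)$ are non-zero because they have counits. Theorem \ref{T:Sch}, applied to the objects $X$ and $Y$, gives the required equivalence
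$$\Omega=-\,\square_{\Oq}\,\G(X|Y):\ \Comod(\Oq)\to\Comod(\G(A,B)).\qedhere$$
\end{proof}

We shall also need to know that
\begin{equation}\label{eq:fund}
\Omega(V)\simeq V_{AB},\qquad \Omega(L)\simeq L_{AB}.
\end{equation}
Indeed, $v_j\mapsto\sum_i v_i\otimes x_{ij}$ is a colinear map $V_{AB}\to\Omega(V)$. It is injective because $x$ is an invertible matrix over a non-zero algebra, and surjective because $\Omega(V)$ is simple. The same argument with $d$ in place of $x$ applies to $L$.

\section{$GL(2)$-deformations}

From now until the appendix, $k$ has characteristic zero.

The tensor $\omega=v_1\otimes v_2-qv_2\otimes v_1$ spans a copy of $L$ in $V\otimes V$. So the quantum plane $Q=k\langle v_1,v_2\rangle/(v_1v_2-qv_2v_1)$ is a graded $\Oq$-comodule algebra. It is a domain with basis $(v_1^iv_2^j)$. Its component of degree $n$ is denoted by $Q_n$, so that $Q_0=k$ and $Q_1=V$. For generic $q$ we have the following standard result \cite{PW,KS,Ohn}.

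\begin{theo}\label{T:gen}
If $q$ is generic, then $\Oq$ is cosemisimple. The comodules $Q_n\otimes L^{\otimes e}$, for $(n,e)\in\mathbb N\times\mathbb Z$, are simple and pairwise non-isomorphic, and every simple comodule is isomorphic to one of them. They have the same fusion rules as the representations $\mathrm{Sym}^n(k^2)\otimes\det^e$ of $GL_2(k)$.
\end{theo}

For the other values of $q$, two elementary facts are enough.

\begin{lemma}\label{L:plane}
Let $q\in k^*$.
\begin{enumerate}
\item For $n\geq1$ there is an exact sequence of comodules
$$0\to Q_{n-1}\otimes L\to Q_n\otimes V\to Q_{n+1}\to0.$$
\item If every $Q_n$ is simple, then $q$ is generic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first map is $s\otimes\omega\mapsto sv_1\otimes v_2-qsv_2\otimes v_1$, which is injective. The second is multiplication, which is surjective. Their composite is zero, and the dimensions $n$, $2n+2$, $n+2$ give exactness in the middle.

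(2) If $q$ is not generic, then $q^2$ has finite order $\ell\geq2$. Since $x_{1j}x_{2j}=qx_{2j}x_{1j}$, the two terms of the coaction $v_j\mapsto v_1\otimes x_{1j}+v_2\otimes x_{2j}$ commute up to the factor $q^2$. The $q$-binomial formula gives
$$v_j^\ell\mapsto v_1^\ell\otimes x_{1j}^\ell+v_2^\ell\otimes x_{2j}^\ell.$$
So $v_1^\ell$ and $v_2^\ell$ span a two-dimensional subcomodule of $Q_\ell$, whereas $\dim Q_\ell\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorems \ref{T1} and \ref{T:gen}, the Hopf algebras in the statement are $GL(2)$-deformations.

Conversely, let $H$ be a $GL(2)$-deformation. Let $U_n$ and $K$ be the simple $H$-comodules corresponding to $\mathrm{Sym}^n(k^2)$ and $\det$. Then $K$ is invertible, hence one-dimensional. The comodules $U_n\otimes K^{\otimes e}$ list the simple $H$-comodules without repetition, and
\begin{equation}\label{eq:CG}
U_n\otimes U_1\simeq U_{n+1}\oplus(U_{n-1}\otimes K)\qquad(n\geq1).
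\end{equation}
In particular $K$ is a proper direct summand of $U_1\otimes U_1$, and $\dim U_1\geq2$. Proposition \ref{P:univ} provides $A$, $B$, $\lambda$ and $f:\G(A,B)\to H$. Let $q$ be any root of \eqref{eq:q} and put
$$\Phi=f_*\circ\Omega:\ \Comod(\Oq)\to\Comod(H).$$
This functor is exact, faithful and monoidal. By \eqref{eq:fund}, $\Phi(V)\simeq U_1$ and $\Phi(L)\simeq K$.

We claim that $\Phi(Q_n)\simeq U_n$ for all $n$. This holds for $n=0,1$. If it holds for $n-1$ and $n$, then Lemma \ref{L:plane}(1) and the cosemisimplicity of $H$ give
$$U_n\otimes U_1\simeq\Phi(Q_{n+1})\oplus(U_{n-1}\otimes K),$$
and comparison with \eqref{eq:CG} yields $\Phi(Q_{n+1})\simeq U_{n+1}$.

An exact faithful functor takes a proper non-zero subobject to a proper non-zero subobject. Hence every $Q_n$ is simple, and $q$ is generic by Lemma \ref{L:plane}(2).

By Theorem \ref{T:gen}, $\G(A,B)$ is now cosemisimple, with simple comodules $\Omega(Q_n\otimes L^{\otimes e})$. The functor $f_*$ takes these to the $U_n\otimes K^{\otimes e}$, so it is a bijection on classes of simple comodules. The matrix coefficients of the simple comodules form a basis of a cosemisimple Hopf algebra. Thus $f$ takes a basis to a basis, and is an isomorphism.
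\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{theo}{0}
\section*{Appendix: proof of Lemma \ref{L:key}}

The characteristic of $k$ is again arbitrary. For vector spaces $M$ and $N$, we identify an $i\times j$ matrix with entries in $\Hom(M,N)$ with a linear map $M^j\to N^i$. Such matrices are multiplied by composing their entries, and a scalar stands for a multiple of an identity map. We first solve a system of equations in which $d$ does not appear.

\begin{prop}\label{P:uv}
Let $E=\diag(e_1,e_2)\in GL_2(k)$ and $F\in GL_m(k)$, $m\geq2$, satisfy
$$\tr F=e_1+e_2,\qquad \tr F^{-1}=e_1^{-1}+e_2^{-1}.$$
Then there are vector spaces $M\neq0$ and $N$, a $2\times m$ matrix $u$ over $\Hom(M,N)$ and an $m\times2$ matrix $v$ over $\Hom(N,M)$ such that
\begin{equation}\label{eq:uv}
vu=I_m,\qquad v^tFu^t=E,\qquad uv=I_2,\qquad u^tE^{-1}v^t=F^{-1}.
\end{equation}
\end{prop}

The building blocks consist of one row and one column. For $e\in k^*$, an \emph{$e$-edge from $M$ to $N$} is a pair $(r,c)$, where $r$ is a $1\times m$ matrix over $\Hom(M,N)$, $c$ is an $m\times 1$ matrix over $\Hom(N,M)$, and
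$$rc=\id_N,\qquad c^tFr^t=e\,\id_M.$$

\begin{lemma}\label{L:seed}
For every $e\in k^*$ there is an $e$-edge from $k[z]$ to $k[z]$.
\end{lemma}

\begin{proof}
If $(r,c)$ is an $e$-edge for $F$, then $(rP^{-1},Pc)$ is one for $P^{-t}FP^t$. So we may take $F$ lower triangular, and then $F_{12}=0$ and $F_{22}\neq0$. Write $z$ also for multiplication by $z$. For any linear operator $s$ on $k[z]$, the pair
$$r=(1,z,0,\dots,0),\qquad c=(1-zs,\,s,0,\dots,0)^t$$
satisfies $rc=1$ and $c^tFr^t=F_{11}(1-zs)+F_{21}s+F_{22}sz$. The latter operator equals $e$ if we define $s$ recursively by
$$s(1)=0,\qquad F_{22}\,s(z^{i+1})=(e-F_{11})z^i+(F_{11}z-F_{21})\,s(z^i).\qedhere$$
\end{proof}

An edge can be continued at either end. Each continuation uses one of the two trace conditions.

\begin{lemma}\label{L:step}
Let $\{a,b\}=\{1,2\}$, and let $(r_a,c_a)$ be an $e_a$-edge from $M$ to $N$.
\begin{enumerate}
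\item There is an $e_b$-edge $(r_b,c_b)$ from $M$ to some space $N'$ such that
$$\begin{pmatrix}r_a\\ r_b\end{pmatrix}:M^m\to N\oplus N'
\quad\text{is bijective, with inverse}\quad\begin{pmatrix}c_a&c_b\end{pmatrix}.$$
\item There is an $e_b$-edge $(r_b,c_b)$ from some space $M'$ to $N$ such that
$$\begin{pmatrix}e_a^{-1}c_a^tF\\ e_b^{-1}c_b^tF\end{pmatrix}:N^m\to M\oplus M'
\quad\text{is bijective, with inverse}\quad\begin{pmatrix}r_a^t&r_b^t\end{pmatrix}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $r_ac_a=\id_N$, we have $M^m=c_a(N)\oplus N'$ with $N'=\ker r_a$. Let $c_b:N'\to M^m$ be the inclusion and $r_b:M^m\to N'$ the projection. The two displayed maps are then mutually inverse. In particular $r_bc_b=\id_{N'}$ and
$$c_ar_a+c_br_b=I_m.$$
Multiply the $(i,j)$ entry of this identity by $F_{ij}$ and sum over $i$ and $j$. This gives $e_a+c_b^tFr_b^t=\tr F$, that is, $c_b^tFr_b^t=e_b$.

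(2) Since $(e_a^{-1}c_a^tF)r_a^t=\id_M$, we have $N^m=r_a^t(M)\oplus M'$ with $M'=\ker(c_a^tF)$. Define $r_b$ and $c_b$ by letting $r_b^t:M'\to N^m$ be the inclusion and $e_b^{-1}c_b^tF:N^m\to M'$ the projection. The two displayed maps are then mutually inverse. In particular $c_b^tFr_b^t=e_b$ and
$$e_a^{-1}r_a^tc_a^t+e_b^{-1}r_b^tc_b^t=F^{-1}.$$
Summing the diagonal entries gives $e_a^{-1}+e_b^{-1}r_bc_b=\tr F^{-1}$, that is, $r_bc_b=\id_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:uv}]
Start with an $e_1$-edge from $M_0=k[z]$ to $N_0=k[z]$, and continue it indefinitely in both directions. We obtain a path
$$\cdots\ N_{-1}\xleftarrow{\ 2\ }M_0\xrightarrow{\ 1\ }N_0\xleftarrow{\ 2\ }M_1\xrightarrow{\ 1\ }N_1\xleftarrow{\ 2\ }M_2\ \cdots$$
in which an arrow labelled $a$ is an $e_a$-edge. The conclusion of Lemma \ref{L:step}(1) holds at every $M_i$, and that of Lemma \ref{L:step}(2) at every $N_i$.

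Put $M=\bigoplus_{i\in\mathbb Z}M_i$ and $N=\bigoplus_{i\in\mathbb Z}N_i$. Every vertex meets exactly one edge of each label. The direct sum of the edges labelled $a$ is therefore an $e_a$-edge from $M$ to $N$; take it as the $a$-th row of $u$ and the $a$-th column of $v$. Then $u:M^m\to N^2$ is the direct sum of the bijections $M_i^m\to N_i\oplus N_{i-1}$ of (1), so its inverse is $v$. Likewise $E^{-1}v^tF:N^m\to M^2$ is the direct sum of the bijections $N_i^m\to M_i\oplus M_{i+1}$ of (2), so its inverse is $u^t$. This is \eqref{eq:uv}.
\end{proof}

It remains to bring in $d$.

\begin{proof}[Proof of Lemma \ref{L:key}]
Write $A=B=A_q$, and put $E=A^tB=\diag(q^2,1)$ and $F=C^tD$. By hypothesis $F^{-1}=q^{-2}CD^t$, so $\tr F=q^2+1$ and $\tr F^{-1}=q^{-2}+1$. Take $M,N,u,v$ from Proposition \ref{P:uv}, and put
$$y_0=u,\qquad y_1=A^{-t}v^tC^t.$$
The four relations \eqref{eq:uv} say, in the same order, that $(y,y')=(y_0,y_1)$ is a solution of
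\begin{equation}\label{eq:four}
y'^tAy=C,\qquad y'Dy^t=B,\qquad yC^{-1}y'^t=A^{-1},\qquad y^tB^{-1}y'=D^{-1}.
\end{equation}

Consider the invertible operation $T(y)=BA\,y\,(DC)^{-1}$ on $2\times m$ matrices. We have $(BA)^tAB=q^2I_2$ and, transposing the hypothesis, $(DC)^tCD=q^2I_m$. Hence $T(y)^t=CD\,y^t(AB)^{-1}$, and so
\begin{align*}
T(y)^tAy'&=CD\,(y^tB^{-1}y'), & T(y)Dy'^t&=BA\,(yC^{-1}y'^t),\\
y'C^{-1}T(y)^t&=(y'Dy^t)(AB)^{-1}, & y'^tB^{-1}T(y)&=(y'^tAy)(DC)^{-1}.
\end{align*}
These identities show that $(y',T(y))$ solves \eqref{eq:four} if and only if $(y,y')$ does. Define $y_i$ for all $i\in\mathbb Z$ by $y_{i+2}=T(y_i)$. Then every pair $(y_i,y_{i+1})$ solves \eqref{eq:four}.

Let $W_i$ be a copy of $M$ for $i$ even and of $N$ for $i$ odd, so that $y_i$ has entries in $\Hom(W_i,W_{i+1})$. On the non-zero space $W=\bigoplus_{i\in\mathbb Z}W_i$, let $x$ act by $y_i$ on $W_i$, and let $d$ act by the identifications $W_i\to W_{i+2}$. Then $d$ is invertible, and the equations
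$$y_{i+1}^tAy_i=C,\qquad y_{i+1}Dy_i^t=B$$
are the relations \eqref{eq:rel} restricted to $W_i$. Thus $W$ is a non-zero $\G(A_q,A_q|C,D)$-module.
\end{proof}

\end{document}
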